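# Slopes and signatures in arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the multivariate signature and nullity of a colored link in an integral homology sphere that is cut in two by an arbitrary closed connected surface. The surface may have any genus and may meet the link, and all unitary characters are allowed. The slope of Degtyarev, Florens and Lecuona, a number attached to a torus, is replaced by a partially defined Hermitian form. The correction terms are the signature and nullity of one form built from the two slopes. Every partially defined form occurs as a slope, and we deduce the exact range of the corrections. As applications, we obtain a satellite formula for infections by string links and sharper estimates for limits of signatures.

## 1. Introduction

Degtyarev, Florens and Lecuona computed the signature and nullity of a colored link cut in two by a torus disjoint from it. For most characters, the answer involves only the two summands and their linking numbers [DFL1]. For the remaining characters, it also involves an invariant with values in $\mathbb R\cup\infty$, the *slope* [DFL2] (see also [DFL3]). In this paper we remove both restrictions on the cutting surface: it need not be a torus, and it need not avoid the link. We also show that the resulting formula is optimal.

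### 1.1. Slopes

The distinguished knot of [DFL2] is replaced by a *bouquet* of type $(g,n)$. This is a handlebody consisting of a ball, tubular neighborhoods of $g$ framed knots $K_i$, and $n$ small balls centered on the link $L$. Given a unitary character, we define the slope $\kappa$ of a bouquet as a Hermitian form on a subspace of an explicit coordinate space $W$ (Definition 3.3). If $\dim W=1$, such an object is an element of $\mathbb R\cup\infty$, where $\infty$ stands for the zero subspace.

There are no constraints on this invariant. One can change $\kappa$ to any form on any subspace by adding algebraically unlinked components to $L$ (Theorem 3.5).

### 1.2. The splice formula

Two bouquets of the same type can be spliced, and every closed connected surface transversal to a link presents it as a splice (Proposition 4.1). Our main result, Theorem 4.2, states that

$$
\begin{aligned}
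\sigma_L(\omega)&=\sigma_{K'\cup L'}(\xi',\omega)+\sigma_{K''\cup L''}(\xi'',\omega)+\delta+\operatorname{sign}\Phi,\\
\eta_L(\omega)&=\eta_{K'\cup L'}(\xi',\omega)+\eta_{K''\cup L''}(\xi'',\omega)+\varepsilon+\operatorname{null}\Phi .
\end{aligned}
$$

Here $\xi',\xi'',\delta$ are explicit functions of $\omega$ and the linking numbers, $\varepsilon\in\{0,1\}$, and

$$
\Phi(x',x'',z)=\kappa'(x',z)+\kappa''(x'',z)+2\operatorname{Re}\langle x',x''\rangle .
$$

The splice formulas of [DFL1] and [DFL2] are the two cases of type $(1,0)$ with zero framings. Beyond genus one, the correction is no longer confined to exceptional characters: $\Phi$ always has at least $g+n-1$ variables. Corollary 4.5 lists all values of $(\operatorname{sign}\Phi,\operatorname{null}\Phi)$, and Corollary 4.6 shows that no weaker invariant can replace the slope.

The principle that Maslov indices govern such corrections is due to Wall [Wa]. For spheres meeting the link ($g=0$), signature formulas of this kind are found in [GG], [CC], [Me] and [DFL2, §6]. For $\rho$-invariants of closed manifolds, Toffoli [To] proved a general cut-and-paste formula in terms of Maslov indices (see also [KL]) and applied it to Dehn surgery. Our proof uses the same principle. The new results are the explicit formulas for links in every genus, including the defect $\delta$ and the nullity, and their optimality.

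### 1.3. Applications

Corollary 5.1 extends Litherland's satellite formula [Li] to infections by string links, with arbitrary winding numbers. Corollary 5.2 concerns the behavior of the signature as some variables tend to $1$, a problem studied in [CMP] (see also [CFP]). At an admissible character with nonzero linking numbers, the estimate of [CMP] leaves an error $\pm1$ even in the nondegenerate case. We remove this error and let several variables tend to $1$ at once.

### 1.4. Contents of the paper

Section 2 fixes the notation and prepares two tools. Section 3 introduces the slope and proves the realization theorem. The splice formula is stated and proved in Section 4, and Section 5 contains the applications.

## 2. Preliminaries

Manifolds are smooth, compact and oriented, and characters are unitary. Sesquilinear forms are linear in the first argument, and $\langle\,,\rangle$ is the standard Hermitian product.

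### 2.1. Twisted homology (see [Vi], [Wa], [DFL2, §2])

We write $H_*(M;\omega)$ for the homology twisted by a character $\omega$, and $\circ$ for the intersection form. In dimension four, the signature of this form is denoted by $\operatorname{sign}^\omega M$. We call $M$ *acyclic* if $H_*(M;\omega)=0$. Three standard facts are used.

* **(F1)** A circle bundle is acyclic if $\omega$ is nontrivial on its fibers. So is a torus on which $\omega\ne1$.
* **(F2)** Let $M$ be a $3$-manifold and $\Sigma\subset\partial M$ a subsurface whose complement consists of acyclic annuli and tori. Then $\circ$ is nondegenerate and skew-Hermitian on $H_1(\Sigma;\omega)$. The kernel $Z$ of $H_1(\Sigma;\omega)\to H_1(M;\omega)$ is Lagrangian: $Z=Z^\perp$.
* **(F3)** The signature $\operatorname{sign}^\omega$ is additive under gluing along a $3$-manifold whose boundary is empty or acyclic.

Let $M$ be connected. Fix a point $o\in M$ and a unit vector in the coefficient line over $o$. A loop $\gamma$ at $o$ then lifts to a class $d\gamma\in H_1(M,o;\omega)$, its Fox differential. These classes span $H_1(M,o;\omega)$, and

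$$
\partial\,d\gamma=(\omega(\gamma)-1)\,o,\qquad d(\gamma\gamma')=d\gamma+\omega(\gamma)\,d\gamma' . \tag{2.1}
$$

### 2.2. Colored links (see [DFL2, §4])

Let $L=L_1\cup\dots\cup L_\mu$ be an oriented colored link in an integral homology sphere $\mathbb S$. We allow the sublinks $L_a$ to be empty. Meridians have linking number $+1$ with their components. A vector $\omega\in(S^1)^\mu$ is identified with the character taking the value $\omega_a$ on the meridians of $L_a$. It is *nonvanishing* if all $\omega_a\ne1$.

A *spanning pair* $(N,F)$ consists of a $4$-manifold with $\partial N=\mathbb S$ and $H_1(N)=0$, together with connected properly embedded surfaces $F_a$ bounded by the nonempty sublinks $L_a$. The surfaces meet in transversal double points, and $[F_a]=0$ in $H_2(N,\partial N)$. A superscript $^\circ$ indicates that a thin tubular neighborhood of the link or surface has been removed. For a nonvanishing character,

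$$
\sigma_L(\omega)=\operatorname{sign}^\omega N^\circ-\operatorname{sign}N,\qquad \eta_L(\omega)=\dim H_1(\mathbb S^\circ;\omega).
$$

Spanning pairs exist, and $\sigma_L$ does not depend on the choice of one. If some $\omega_a=1$, both invariants are defined by first deleting these sublinks $L_a$.

We also use the function $\beta\colon S^1\to\mathbb R$ given by

$$
\beta(e^{2\pi i\theta})=1-2\theta\quad(0<\theta<1),\qquad \beta(1)=0 .
$$

### 2.3. Surfaces in closed $4$-manifolds

The next statement is a form of the classical computation of signatures of branched coverings, cf. [CG] and [CF, §6]. We include a proof because we need double points and characters of infinite order.

**Proposition 2.1.** *Let $F_a$ be finitely many closed embedded surfaces in a closed $4$-manifold $N$, meeting in transversal double points. Let $\omega$ be a character on $N^\circ$ with value $\omega_a\neq1$ on the meridians of $F_a$. Then*

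$$
\operatorname{sign}^\omega N^\circ-\operatorname{sign}N=\frac12\Bigl(\sum_a\beta(\omega_a)[F_a]\Bigr)^2-\frac12\sum_a[F_a]^2 . \tag{2.2}
$$

*Proof.* We may assume each $F_a$ connected. Put $\beta_a=\beta(\omega_a)$.

*Step 1.* Suppose that $\omega$ factors through a finite abelian group $G$ with the following property: the cyclic subgroups $G_a$ generated by the meridians satisfy $G_a\cap G_b=0$ whenever two distinct surfaces $F_a,F_b$ meet. Then the branched $G$-covering $\tilde N\to N$ is smooth. The two signatures in (2.2) are those of the $\omega$-eigenspace and of the invariant part of $H_2(\tilde N;\mathbb C)$. Hence the left hand side equals

$$
\frac1{|G|}\sum_{\gamma\in G\smallsetminus0}(\bar\omega(\gamma)-1)\operatorname{sign}(\gamma,\tilde N).
$$

By the $G$-signature theorem [AS], $\operatorname{sign}(\gamma,\tilde N)$ is a sum over the fixed set of $\gamma$. A fixed surface $\tilde F$ with normal rotation angle $\psi$ contributes $[\tilde F]^2\csc^2(\psi/2)$. An isolated fixed point with angles $\psi_1,\psi_2$ contributes $-\cot(\psi_1/2)\cot(\psi_2/2)$.

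Let $q_a=|G_a|$. The preimage of $F_a$ has self-intersection $|G|\,[F_a]^2/q_a^2$, and a point of $F_a\cap F_b$ has $|G|/q_aq_b$ preimages. For $\zeta^q=1$, $\zeta\ne1$, we have the elementary sums

$$
\frac1{q^2}\sum_{k=1}^{q-1}(\zeta^{-k}-1)\csc^2\frac{\pi k}q=\frac{\beta(\zeta)^2-1}2,\qquad
\frac1q\sum_{k=1}^{q-1}\zeta^{-k}\cot\frac{\pi k}q=-i\beta(\zeta),
$$

and also $\sum_k\cot(\pi k/q)=0$. Thus $F_a$ contributes $\frac12(\beta_a^2-1)[F_a]^2$, and a point of $F_a\cap F_b$ of sign $\pm$ contributes $\pm\beta_a\beta_b$. This gives (2.2).

*Step 2.* Suppose that $\omega$ has finite order $q$. Take $q^2$ copies of $N$. For each double point $x\in F_a\cap F_b$, add a copy of $S^2\times S^2$ containing $q$ fibers of each ruling. Orient the fibers so that their $q^2$ intersection points have sign opposite to that of $x$, and give the meridians of the two families the values $\omega_a$ and $\omega_b$. These models satisfy (2.2) by Step 1 with $G=(\mathbb Z/q)^2$.

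Now cancel all double points in pairs. To do so, remove small balls about the two points and identify the boundary spheres, together with their Hopf links and flat $\mathbb Z/q$-bundles. By (F3), neither signature changes. The total normal Euler numbers and the algebraic intersection numbers do not change either. In the resulting manifold the surfaces are disjoint, so Step 1 applies with $G=\mathbb Z/q$. Hence (2.2) holds for $N$.

*Step 3.* Characters of finite order are dense in the open set of characters with all $\omega_a\ne1$. On this set $\partial N^\circ$ is acyclic by (F1). The twisted odd signature operator of $\partial N^\circ$ is therefore invertible, and its $\rho$-invariant is continuous in $\omega$. This invariant equals $\operatorname{sign}N^\circ-\operatorname{sign}^\omega N^\circ$ by [APS, Theorem 2.4]. So both sides of (2.2) are continuous, and the general case follows. ∎

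### 2.4. Partial forms

A *partial form* on a finite-dimensional complex vector space $W$ is a Hermitian form $\kappa$ on a subspace $D\subset W$, called its *domain*. We abbreviate $\kappa(w)=\kappa(w,w)$, denote by $\operatorname{sign}\kappa$ the signature on $D$, and put

$$
\operatorname{null}\kappa=\dim\operatorname{Rad}\kappa-\operatorname{codim}D .
$$

This number may be negative. Clearly,

$$
|\operatorname{sign}\kappa|+|\operatorname{null}\kappa|\le\dim W,\qquad \operatorname{sign}\kappa+\operatorname{null}\kappa\equiv\dim W \pmod 2. \tag{2.3}
$$

We need the usual description of Lagrangians as graphs, in a version that allows a non-isotropic complement.

**Lemma 2.2.** *Let $(H,\circ)$ be a nondegenerate skew-Hermitian space, $A\subset H$ a Lagrangian, and $s\colon W\to H$ a linear embedding with $H=s(W)\oplus A$. Let $\pi\colon H\to W$ be the projection. For a Lagrangian $Z$, put*

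$$
D=\pi(Z),\qquad \kappa(\pi u)=\operatorname{Re}\bigl(s(\pi u)\circ u\bigr),\quad u\in Z .
$$

1. *This defines a bijection between Lagrangians in $H$ and partial forms on $W$, and $\operatorname{codim}D=\dim(Z\cap A)$.*
2. *Define $t\colon W\to A$ by $s(v)\circ t(w)=-\frac12s(v)\circ s(w)$ for all $v,w$. Then $s+t$ has isotropic image and defines the same bijection.*
3. *If $s(W)$ is isotropic, then $Z$ consists of the vectors $s(w)+a$ with $w\in D$, $a\in A$, and $a\circ s(v)=-\kappa(w,v)$ for all $v\in D$.*

*Proof.* The pairing between $A$ and $s(W)$ is perfect, so $t$ is well defined. Expanding $(s+t)(v)\circ(s+t)(w)$ gives $0$. If $\pi u=w$, then $t(w)\circ u=-\frac12s(w)\circ s(w)$, which is purely imaginary. This proves (2), and we may assume $s(W)$ isotropic.

For two vectors $s(w_k)+a_k\in Z$, $k=1,2$, we have $-a_1\circ s(w_2)=s(w_1)\circ a_2$. This number therefore depends only on $w_1,w_2$ and defines a Hermitian form on $D$, namely $\kappa$. Thus $Z$ lies in the subspace described in (3). For any partial form, that subspace is isotropic of dimension $\dim D+\operatorname{codim}D=\frac12\dim H$, and it meets $A$ in dimension $\operatorname{codim}D$. Statements (1) and (3) follow. ∎

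## 3. Slopes

### 3.1. Definition and first properties

**Definition 3.1.** A *bouquet of type $(g,n)$* for a colored link $L\subset\mathbb S$ is a handlebody

$$
V=B\cup T_1\cup\dots\cup T_{g+n}\subset\mathbb S .
$$

Here $B$ is a ball disjoint from $L$, and the *leaves* $T_i$ are pairwise disjoint, each attached to $B$ along a boundary disk $\Delta_i$. The leaves are of two kinds.

* For $i\le g$, the leaf $T_i$ is disjoint from $L$ and is a tubular neighborhood of an oriented framed knot $K_i$. We fix a meridian $m_i$ and a framing longitude $l_i$ on $\partial T_i\smallsetminus\Delta_i$, meeting at one point.
* For $i>g$, the leaf $T_i$ is a ball meeting $L$ in an unknotted arc. We fix a meridian $m_i$ of $L$ on $\partial T_i\smallsetminus\Delta_i$, about one end of the arc, and put $l_i=m_i$.

The surface $\Sigma=\partial V$ is the union of the planar surface $P=\Sigma\cap B$ and the pieces $\Sigma\cap T_i$. We also fix a point $o\in P$ and arcs in $(P\cup(\Sigma\cap T_i))\smallsetminus L$ from $o$ to a point of $m_i\cap l_i$, disjoint except at $o$. These *stems* make $m_i$ and $l_i$ loops at $o$.

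We orient $\Sigma$ as $\partial V$, so that $m_i\circ l_i=1$ for $i\le g$. Let $X$ be the closure of $\mathbb S\smallsetminus V$. Let $K=K_1\cup\dots\cup K_g$, with a separate new color on each component, and let $\Lambda$ be its framed linking matrix. By Alexander duality, $H_2(X)=0$, the group $H_1(X)$ is free on $m_1,\dots,m_g$, and $l_i=\sum_j\Lambda_{ij}m_j$ in $H_1(X)$.

Fix a character $(\xi,\omega)\in(S^1)^g\times(S^1\smallsetminus1)^\mu$ on $K\cup L$; as a coefficient system, it is still denoted by $\omega$. The superscript $^\circ$ now refers to the union of $L$ and those $K_i$ for which $\xi_i\ne1$. Put

$$
I=\{i:\omega(m_i)=\omega(l_i)=1\},\qquad J=\{1,\dots,g+n\}\smallsetminus I,
$$

$$
R=\Bigl\{z\in\mathbb C^J:\sum z_j=0\Bigr\},\qquad W=\mathbb C^I\oplus R .
$$

Note that $I\subset\{1,\dots,g\}$. We write $p=|I|$ and $r=\dim R=\max(|J|-1,0)$. For $j\in J$, the chain

$$
e_j=\frac{(\bar\omega(m_j)-1)\,dm_j+(\bar\omega(l_j)-1)\,dl_j}{|\omega(m_j)-1|^2+|\omega(l_j)-1|^2} \tag{3.1}
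$$

has boundary $o$ by (2.1). For $x\in\mathbb C^I$ and $z\in R$, we thus obtain the following classes in $H=H_1(\Sigma^\circ;\omega)$:

$$
m(x)=\sum x_i\,dm_i,\qquad l(x)=\sum x_i\,dl_i,\qquad e(z)=\sum z_je_j,\qquad s(x,z)=l(x)+e(z).
$$

The character is trivial on each curve $c_i=\partial\Delta_i$, hence on $P$. We orient these curves as $\partial P$ and trivialize the coefficients over $P$. Let $C\subset H$ be the span of the $c_j$, $j\in J$. Finally, consider the subspaces

$$
A=\operatorname{Ker}[H\to H_1(V^\circ;\omega)],\qquad Z=\operatorname{Ker}[H\to H_1(X^\circ;\omega)],
$$

which are Lagrangian by (F2).

**Lemma 3.2.** *The map $s$ is injective, $H=s(W)\oplus A$, and $A=m(\mathbb C^I)\oplus C$. The subspaces $m(\mathbb C^I)\oplus l(\mathbb C^I)$ and $C\oplus e(R)$ are orthogonal, and the pairing between $C$ and $e(R)$ is perfect.*

*Proof.* Up to homotopy, $V^\circ$ is the wedge of the spaces $T_i^\circ$. For $i\in I$, this space is the circle $l_i$, with trivial coefficients. For $j\in J$, it is an acyclic circle or torus, so its homology relative to $o$ is spanned by $e_j$. Hence the $dl_i$, $i\in I$, and the $e_j$, $j\in J$, form a basis of $H_1(V^\circ,o;\omega)$, and $s$ induces an isomorphism $W\to H_1(V^\circ;\omega)$. It follows that $H=s(W)\oplus A$ and, since $A$ is Lagrangian, $\dim A=p+r$.

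For $i\in I$, the classes $dm_i,dl_i$ are represented by the curves $m_i,l_i$ without their stems. These are disjoint from the $c_j$ and from the support of $e(z)$, which gives the orthogonality. The curves $m_i$, $i\in I$, and $c_j$ bound disks in $V^\circ$, so they lie in $A$. Each $c_i$, $i\in I$, bounds in $\Sigma^\circ$, so $\sum_{j\in J}c_j=0$ and $\dim C\le r$. The remaining assertions follow from $m(y)\circ l(x)=\langle y,x\rangle$ and $e(z)\circ c_j=\pm z_j$. ∎

**Definition 3.3.** The *slope* of $V$ at $(\xi,\omega)$ is the partial form $\kappa$ on $W$ that Lemma 2.2 assigns to $Z$. In other words,

$$
\kappa(w)=\operatorname{Re}\bigl(s(w)\circ u\bigr),\qquad u\in Z\cap(s(w)+A),
$$

and the domain $D$ consists of those $w$ for which such a $u$ exists.

The subspace $Z$, and with it the slope, can be computed by Fox calculus from a presentation of $\pi_1(X^\circ)$ and the words representing $m_i,l_i$.

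**Proposition 3.4.**

1. *The domain is $D=\{w: s(w)=0\text{ in }H_1(\mathbb S^\circ;\omega)\}$. In particular, $D=W$ if $\eta_{K\cup L}(\xi,\omega)=0$.*
2. *If $L=\varnothing$ and $\xi=1$, then $\kappa$ is the form $\Lambda$ on $\mathbb C^g$.*
3. *Let $(g,n)=(1,0)$, $\Lambda=0$ and $I=\{1\}$, and let $(K/L)(\omega)$ be the slope of [DFL2]. If it is finite, then $\kappa(x)=(K/L)(\omega)|x|^2$. Otherwise $D=0$.*

*Proof.* Statement (1) follows from the Mayer–Vietoris sequence of $\mathbb S^\circ=X^\circ\cup V^\circ$. In (2), the space $Z$ consists of the vectors $l(x)-m(\Lambda x)$. In (3), by the definition in [DFL2], $Z$ is spanned by $l_1-(K/L)(\omega)\,m_1$ if the slope is finite, and by $m_1$ otherwise. ∎

Thus $\kappa$ is a twisted linking matrix. For related linking numbers in cyclic coverings, see [PY].

### 3.2. Realization

A *neutral extension* of $(L,\omega)$ is the result of finitely many steps of the following kind: add to $L$ a knot that is null-homologous in $X^\circ$ over $\mathbb Z$, with a new color and a value $\ne1$ on its meridian. All new linking numbers vanish. The character on $\Sigma^\circ$ does not change, and neither do $H$, $A$, $W$ and $s$.

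**Theorem 3.5** (see §3.3). *Given a bouquet and a character $(\xi,\omega)$, every partial form on $W$ is the slope of some neutral extension.*

### 3.3. Proof of Theorem 3.5

By Lemma 2.2, we must transform $Z$ into a prescribed Lagrangian $Z_1$. If $Z\ne Z_1$, pick $v\in Z_1\smallsetminus Z$. We will replace $Z$ with the Lagrangian

$$
(Z\cap v^\perp)\oplus\mathbb Cv. \tag{3.2}
$$

Its intersection with $Z_1$ is strictly larger than $Z\cap Z_1$, so finitely many such steps suffice.

First, we represent $v$ by a knot. In $H_1(X^\circ;\omega)$, write $v=\sum z_k\,d\gamma_k$, where $\sum z_k(\omega(\gamma_k)-1)=0$. We may assume that all $\omega(\gamma_k)=1$. Indeed, if there is a loop $\tau$ with $\omega(\tau)\neq1$, then (2.1) gives

$$
\sum z_k\,d(\tau\gamma_k\tau^{-1}\gamma_k^{-1})=(\omega(\tau)-1)\,v .
$$

Every complex number is a finite sum of elements of $S^1\smallsetminus1$. Repeating the loops if necessary, we may therefore also assume that $z_k\in S^1\smallsetminus1$.

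For each $k$, add to $L$ an unknot in a small ball, with value $z_k$ on its meridian $\tau_k$. The new subspace $Z$ contains the old one, and both are Lagrangian, so $Z$ is unchanged. The loop $\gamma=\prod\tau_k\gamma_k\tau_k^{-1}$ satisfies $\omega(\gamma)=1$ and $d\gamma=v$. Deform $\gamma$ to a knot in the interior of $X^\circ$. Let $T$ be its tubular neighborhood, with meridian $m$ and a longitude $l$, and trivialize the coefficients over $T$ so that $l$ represents $v$.

The kernel of $H_1(X^\circ\smallsetminus\operatorname{int}T;\omega)\to H_1(X^\circ;\omega)$ is spanned by $m$. Hence, in the former space, $v=l+tm$ for some $t\in\mathbb C$, and each $u\in Z$ equals $t_um$ for some $t_u\in\mathbb C$. Applying (F2) to $\Sigma^\circ\sqcup\partial T$, we obtain

$$
0=v\circ v=\pm(t-\bar t),\qquad u\circ v=\pm t_u .
$$

So $t$ is real, and $Z\cap v^\perp$ vanishes already in the complement of $T$. Adding a multiple of $m$ to $l$, we may assume that $t\le-\frac14$. Choose $\zeta\in S^1\smallsetminus1$ with $|1-\zeta|^2=-1/t$.

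The Whitehead link $K_0\cup L_0$ of suitable chirality has slope $(K_0/L_0)(\zeta)=|1-\zeta|^2$, see [DFL2, §3.2]. Identify $T$ with the exterior of the unknot $K_0$, so that $l$ is the meridian of $K_0$ and $m$ is its longitude. Add $L_0\subset T$ to the link, with value $\zeta$. Since $L_0$ is null-homologous in $T$, this extension is neutral and does not affect the character outside $T$.

In $H_1(T\smallsetminus L_0;\omega)$ we have $m=|1-\zeta|^2l$, that is, $l+tm=0$. The new Lagrangian therefore contains both $v$ and $Z\cap v^\perp$, and it equals (3.2). ∎

## 4. The splice formula

Let $V^*\subset\mathbb S^*$, where $*$ stands for $'$ or $''$, be bouquets of type $(g,n)$ for links $L^*$ colored by $\{1,\dots,\mu\}$. Let $\varphi\colon\Sigma'\to\Sigma''$ be an orientation reversing diffeomorphism that matches the planar parts, the stems, and the colored points $L^*\cap\Sigma^*$, and takes $(m_i',l_i')$ to $(l_i'',m_i'')$ for all $i$. The *splice* is the colored link

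$$
L=(L'\cap X')\cup(L''\cap X'')\ \subset\ \mathbb S=X'\cup_\varphi X'' .
$$

By the Mayer–Vietoris sequence, $H_1(\mathbb S)$ is presented by the $2g\times2g$ matrix

$$
Q=\begin{pmatrix}\Lambda'&-\mathbf 1\\-\mathbf 1&\Lambda''\end{pmatrix}.
$$

We assume that $\det Q=\pm1$, so that $\mathbb S$ is an integral homology sphere. This is automatic if $\Lambda'=0$ or $\Lambda''=0$.

**Proposition 4.1.** *Let $\Sigma$ be a closed connected surface in an integral homology sphere $\mathbb S$, transversal to a colored link $L$. Then $L$ is a splice along $\Sigma$, with $\Lambda'=\Lambda''=0$. Its type is $(g,n)$, where $g$ is the genus of $\Sigma$ and $2n=|L\cap\Sigma|$.*

*Proof.* The surface splits $\mathbb S$ into two parts $X',X''$, and $H_1(\Sigma)\cong H_1(X')\oplus H_1(X'')$. Orient $\Sigma$ as $\partial X''$. The kernels of the two projections are complementary and isotropic. Hence there is a symplectic basis $m_i,l_i$ of $H_1(\Sigma)$ such that $l_i$ vanishes in $X'$ and $m_i$ vanishes in $X''$.

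Realize this basis by pairs of curves in $g$ disjoint punctured tori avoiding $L$. Each $L_a$ has zero algebraic intersection with $\Sigma$, so the points of $L\cap\Sigma$ fall into pairs of equal color and opposite signs. Enclose these pairs in disjoint disks away from the tori, and choose stems.

Now fill $X'$ with a bouquet $V'$ whose solid tori have meridians $m_i$, and fill $X''$ with a bouquet $V''$ whose solid tori have meridians $l_i$. In both cases, join the paired points by unknotted arcs. The results are homology spheres, and the chosen longitudes are null-homologous in the exteriors, so $\Lambda'=\Lambda''=0$. ∎

### 4.1. Statement of the formula

Fix a character $\omega$ on $L$. We may assume it nonvanishing, after deleting the colors with $\omega_a=1$ and the leaves through which they pass.

Number the components of $K'$ and $K''$ consecutively as $K_1,\dots,K_{2g}$. Let $\lambda_a=(\lambda'_a,\lambda''_a)\in\mathbb Z^{2g}$ be the vector of the linking numbers $\operatorname{lk}_{\mathbb S^*}(K_i^*,L_a^*)$. Let $\xi=(\xi',\xi'')\in(S^1)^{2g}$ be the values of $\omega$ on the meridians of the $K_k$, regarded as curves on $\Sigma\subset\mathbb S$.

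The group $H_1(X^*\smallsetminus L)$ is generated by meridians, so $\omega$ agrees there with the character $(\xi^*,\omega)$ of $K^*\cup L^*$. The relations $l_i'=m_i''$ and $l_i''=m_i'$ then give

$$
\xi_k=\prod_a\omega_a^{-(Q^{-1}\lambda_a)_k}.
$$

Applying $\beta$ to vectors componentwise, define $b=(b',b'')\in\mathbb Z^{2g}$ and the *defect* $\delta$ by

$$
b=-Q\beta(\xi)-\sum_a\beta(\omega_a)\lambda_a,
$$

$$
\delta=\frac12\Bigl(\sum_a\lambda_a^{T}Q^{-1}\lambda_a+\sum_{k:\ \xi_k\ne1}Q_{kk}-b^{T}Q^{-1}b\Bigr)-\operatorname{sign}Q .
$$

If $\Lambda'=\Lambda''=0$, this reduces to

$$
\delta=b'\cdot b''-\sum_a\lambda_a'\cdot\lambda_a''. \tag{4.1}
$$

The sets $I,J$ are the same for the two bouquets. Let $\kappa^*$ be their slopes at $(\xi^*,\omega)$, with domains $D^*\subset\mathbb C^I\oplus R$. Define a partial form on $\mathbb C^I\oplus\mathbb C^I\oplus R$ by

$$
\Phi(x',x'',z)=\kappa'(x',z)+\kappa''(x'',z)+2\operatorname{Re}\langle x',x''\rangle ,
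$$

its domain being given by the conditions $(x',z)\in D'$ and $(x'',z)\in D''$. Finally, let $\varepsilon=1$ if $J=\varnothing$ and both $L'$, $L''$ are nonempty, and let $\varepsilon=0$ otherwise.

**Theorem 4.2** (see §4.2). *For every splice of type $(g,n)$ and every $\omega\in(S^1\smallsetminus1)^\mu$,*

$$
\begin{aligned}
\sigma_L(\omega)&=\sigma_{K'\cup L'}(\xi',\omega)+\sigma_{K''\cup L''}(\xi'',\omega)+\delta+\operatorname{sign}\Phi,\\
\eta_L(\omega)&=\eta_{K'\cup L'}(\xi',\omega)+\eta_{K''\cup L''}(\xi'',\omega)+\varepsilon+\operatorname{null}\Phi .
\end{aligned}
$$

**Remark 4.3.** Let $(g,n)=(1,0)$, let the framings be zero, and suppose that $L'$ and $L''$ have no common color. Then $b',b''$ are the defect functions of [DFL1], and $\delta=b'b''$. If $\xi\ne(1,1)$, the form $\Phi$ has no variables, and we recover the formula of [DFL1]. If $\xi=(1,1)$, then

$$
\Phi=\begin{pmatrix}\kappa'&1\\1&\kappa''\end{pmatrix},
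$$

where the row and column of an infinite slope are deleted. Its signature is the term $\operatorname{sg}\kappa'-\operatorname{sg}(1/\kappa'-\kappa'')$ of [DFL2]. For nonempty $L',L''$, the correction to the nullity, given there case by case, is $1+\operatorname{null}\Phi$.

**Example 4.4.** Let $K'$ be a $0$-framed unknot and $L'$ two parallel meridians of it, of one color. Let $K''$ be an $f$-framed unknot and $L''=\varnothing$. The splice is the torus link $T(2,2f)$. At $\omega=-1$ we have $\xi=(1,1)$, $b=0$, $\delta=-2f$, $\kappa'=\infty$ and $\kappa''=f$. The theorem gives the familiar value $\sigma=\operatorname{sg}f-2f$.

Neutral extensions of $L'$ and $L''$ do not change $\mathbb S$, $\Sigma$, $\xi$, $\delta$, $p$ or $r$. They show that the formula is optimal in two senses.

**Corollary 4.5** (see §4.3). *The pair $(u,v)=(\operatorname{sign}\Phi,\operatorname{null}\Phi)$ satisfies*

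$$
|u|+|v|\le2p+r,\qquad v\le p+r,\qquad u+v\equiv r\pmod2 .
$$

*Conversely, starting from any splice and any nonvanishing character, every pair of integers satisfying these conditions is attained after neutral extensions of $L'$ and $L''$.*

For example, take a surface of genus $g\ge1$ disjoint from the link. The largest value of $|\operatorname{sign}\Phi|$ is $2g$ if $\omega$ is trivial on the surface, and it is $g-1$ if $I=\varnothing$. Both values occur for the standard Heegaard surface in $S^3$.

**Corollary 4.6** (see §4.3). *Consider two splices that have the same second summand $(V'',L'')$ and whose first summands have the same $\Lambda'$ and $\lambda'_a$. Fix $\omega$. The slopes of the two first summands are equal if and only if the difference of the signatures of the two splices is unchanged by all neutral extensions of $L''$.*

### 4.2. Proof of Theorem 4.2

**Step 1: coordinates.** Identify $\Sigma'$ with $\Sigma''$ by $\varphi$. The symbols $\Sigma,H,m,l,\circ$ will refer to the first bouquet. For the second bouquet, $m$ and $l$ are interchanged and $\circ$ changes sign. The subspace $C$ is the same for both. So is the map $e$, because (3.1) is symmetric in $m_j,l_j$.

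By Lemma 3.2, the correction $t$ in Lemma 2.2(2) is a map $R\to C$, again the same for both bouquets. Adding it to $e$, we may assume that $e(R)$ is isotropic, without changing the slopes. Then

$$
H=l(\mathbb C^I)\oplus m(\mathbb C^I)\oplus e(R)\oplus C,\qquad A'=m(\mathbb C^I)\oplus C,\qquad A''=l(\mathbb C^I)\oplus C .
$$

By Lemma 2.2(3), a vector $u'=l(x')+m(y')+e(z)+c'$, with $c'\in C$, lies in $Z'$ if and only if $(x',z)\in D'$ and

$$
\kappa'\bigl((x',z),(\hat x,\hat z)\bigr)=-\langle y',\hat x\rangle-c'\circ e(\hat z)\quad\text{for all }(\hat x,\hat z)\in D'. \tag{4.2}
$$

Likewise, $u''=m(x'')+l(y'')+e(z)+c''$ lies in $Z''$ if and only if $(x'',z)\in D''$ and

$$
\kappa''\bigl((x'',z),(\hat x,\hat z)\bigr)=-\langle y'',\hat x\rangle+c''\circ e(\hat z)\quad\text{for all }(\hat x,\hat z)\in D''. \tag{4.3}
$$

**Step 2: a closed $4$-manifold.** Put $(M_1,M_2,M_3,M_4)=(X',V',V'',X'')$. Let $\Pi$ be a rectangle with four disjoint arcs $\alpha_1,\dots,\alpha_4$ on its top side, ordered from left to right. Gluing along the $\Sigma\times\alpha_k$, form

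$$
Y=(\Sigma\times\Pi)\cup\bigcup_{k=1}^4(M_k\times\alpha_k).
$$

Orient $Y$ so that

$$
\partial Y=\mathbb S\sqcup\mathbb S_0\sqcup-\mathbb S'\sqcup-\mathbb S'',\qquad \mathbb S_0=V'\cup_\varphi V'',
$$

where $V^*$ has the orientation induced from $\mathbb S^*$.

The spheres $\Delta_i'\cup\Delta_i''$ present $\mathbb S_0$ as a connected sum of copies of $S^3$. They also show that $K'$, $K''$ and the arcs $L^*\cap V^*$ form a split union of $g$ positive Hopf links $K_i'\cup K_i''$ and $n$ unknots. All framings become zero in $\mathbb S_0$.

Each $M_k$ contains a part of the links, where we retain only the components of $K'\cup K''$ on whose meridians $\xi\ne1$. The products of these parts with the $\alpha_k$, together with $(L\cap\Sigma)\times\Pi$, form an oriented colored surface in $Y$. The characters agree on $\Sigma^\circ$, so they extend to the exterior $Y^\circ$.

Cap $\mathbb S$, $\mathbb S'$, $\mathbb S''$ with spanning pairs, and cap $\mathbb S_0$ with $B^4$ and the standard disks. We obtain a closed manifold

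$$
\hat N=Y\cup N'\cup N''\cup(-N)\cup(-B^4).
$$

It contains closed surfaces $\hat F_a$, one for each color of $L$, and $\hat G_k$, one for each $k$ with $\xi_k\neq1$. The character extends to their exterior $\hat N^\circ$.

The exterior of the disks in $B^4$ is homotopy equivalent to a wedge of acyclic circles and tori, so its twisted $H_2$ vanishes. Write $\sigma^*=\sigma_{K^*\cup L^*}(\xi^*,\omega)$. By (F3),

$$
\operatorname{sign}^\omega\hat N^\circ-\operatorname{sign}\hat N=\sigma'+\sigma''-\sigma_L(\omega)+\operatorname{sign}^\omega Y^\circ-\operatorname{sign}Y. \tag{4.4}
$$

**Step 3: the twisted intersection form of $Y^\circ$.** We use Wall's argument [Wa] with four Lagrangians; for the resulting form, cf. [Th]. Let

$$
\mathcal U=\Bigl\{(u_1,u_2,u_3,u_4)\in Z'\oplus A'\oplus A''\oplus Z'':\ \sum u_k=0\Bigr\}.
$$

The Mayer–Vietoris sequence gives an exact sequence

$$
\bigoplus_kH_2(M_k^\circ;\omega)\longrightarrow H_2(Y^\circ;\omega)\longrightarrow\mathcal U\longrightarrow0 . \tag{4.5}
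$$

Accordingly, each class is represented by a cycle $\sum_k(\Gamma_k\times q_k\pm u_k\times\rho_k)$. Here the $u_k$ are cycles in $\Sigma^\circ$ with sum zero, $\Gamma_k$ is a chain in $M_k^\circ$ bounded by $u_k$, and $\rho_k$ is the segment from the lower right corner of $\Pi$ to an interior point $q_k$ of $\alpha_k$.

For a second class, with image $(v_k)\in\mathcal U$, use segments $\rho_k'$ from the lower left corner to points slightly to the left of the $q_k$. The segments $\rho_j$ and $\rho'_k$ cross exactly when $j<k$, and all crossings have the same sign. Hence the intersection form is

$$
\pm\sum_{j<k}u_j\circ v_k ,
$$

where the sign is universal: it depends only on the orientation conventions.

Write $u_1=u'$ and $u_4=-u''$, in the coordinates of Step 1. A pair $(u',u'')\in Z'\oplus Z''$ extends to an element of $\mathcal U$ exactly when the two vectors have the same coordinate $z$. In this case

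$$
u_2=m(x''-y')+c_2,\qquad u_3=l(y''-x')+c_3,
$$

where $c_2,c_3$ are any elements of $C$ with $c_2+c_3=c''-c'$. In particular, $(u_k)\mapsto(x',x'',z)$ maps $\mathcal U$ onto the domain of $\Phi$. Since $\sum u_k=0$ and $u_k\circ u_k=0$, we have

$$
\begin{aligned}
-\sum_{j<k}u_j\circ u_k&=u_2\circ u'+u_3\circ u''\\
&=\langle x''-y',x'\rangle+\langle x'-y'',x''\rangle+(c''-c')\circ e(z)\\
&=\Phi(x',x'',z),
\end{aligned}
$$

where the last equality uses (4.2) and (4.3). Thus, up to the universal sign, the intersection form of $Y^\circ$ is the pull-back of $\Phi$ under a surjection.

**Step 4: the ordinary intersection form.** For $k=1,\dots,2g$, consider the annulus in $Y$ swept out by $K_k$. Close it with Seifert surfaces in $\mathbb S^*$ and $\mathbb S_0$, and let $h_k\in H_2(Y)$ be the resulting class. Each of the following intersection numbers is a linking number in $\mathbb S'\sqcup\mathbb S''$ minus the corresponding linking number in $\mathbb S_0$:

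$$
h_j\circ h_k=Q_{jk},\qquad [\hat G_j]\circ h_k=Q_{jk},\qquad[\hat F_a]\circ h_k=(\lambda_a)_k . \tag{4.6}
$$

Step 3 also applies with the links removed and trivial coefficients. In that case $H_2(M_k)=0$ and $\dim\mathcal U=2g$, so $b_2(Y)=2g$ by (4.5). Since $Q$ is nondegenerate, the $h_k$ form a basis of $H_2(Y;\mathbb R)$, and

$$
\operatorname{sign}Y=\operatorname{sign}Q .
$$

This also determines the universal sign. Take empty links, $g=1$, $\Lambda'=1$ and $\Lambda''=0$. The class $h_1$ avoids $M_4\times\alpha_4$, so it has $x''=0$. By Proposition 3.4(2), the value of $\Phi$ on it is $|x'|^2\ge0$, whereas $h_1\circ h_1=1$. So the intersection form is the pull-back of $+\Phi$, and in general

$$
\operatorname{sign}^\omega Y^\circ=\operatorname{sign}\Phi .
$$

**Step 5: the signature formula.** The space $H_2(\hat N;\mathbb R)$ is the orthogonal sum of $H_2(Y;\mathbb R)$ and the second homology of the caps. By the definition of a spanning pair, $\hat F_a$ and $\hat G_k$ are orthogonal to the latter. Therefore (4.6) shows that $[\hat G_k]=h_k$ and that $[\hat F_a]$ has coordinates $Q^{-1}\lambda_a$. The class

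$$
\sum_a\beta(\omega_a)[\hat F_a]+\sum_{\xi_k\ne1}\beta(\xi_k)[\hat G_k]
$$

thus has coordinates $-Q^{-1}b$. By Proposition 2.1, the left hand side of (4.4) equals

$$
\frac12\Bigl(b^TQ^{-1}b-\sum_a\lambda_a^TQ^{-1}\lambda_a-\sum_{\xi_k\ne1}Q_{kk}\Bigr)=-\delta-\operatorname{sign}Q .
$$

By Step 4, the right hand side is $\sigma'+\sigma''-\sigma_L(\omega)+\operatorname{sign}\Phi-\operatorname{sign}Q$. This proves the first formula.

**Step 6: the nullity formula.** Put $\eta^*=\eta_{K^*\cup L^*}(\xi^*,\omega)$ and $n^*=\dim H_1((X^*)^\circ;\omega)$. Recall that $\dim H=2(p+r)$ and $\dim H_1((V^*)^\circ;\omega)=p+r$.

The space $H_0(\Sigma^\circ;\omega)$ is nonzero only if $J=\varnothing$. In that case it injects into $H_0((V^*)^\circ;\omega)$, and it vanishes in $H_0((X^*)^\circ;\omega)$ exactly when $L^*\neq\varnothing$. The Mayer–Vietoris sequences and Lemma 2.2(1) now give

$$
\eta^*=n^*-(p+r)+\operatorname{codim}D^*,\qquad
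\eta_L(\omega)=n'+n''-2(p+r)+\dim(Z'\cap Z'')+\varepsilon .
$$

It remains to prove that

$$
\operatorname{null}\Phi=\dim(Z'\cap Z'')-\operatorname{codim}D'-\operatorname{codim}D''. \tag{4.7}
$$

Let $\psi\colon D'\oplus D''\to R$ be the difference of the two $R$-coordinates, and let $k=\dim\operatorname{Coker}\psi$. The domain of $\Phi$ is identified with $\operatorname{Ker}\psi$, so its codimension is $\operatorname{codim}D'+\operatorname{codim}D''-k$.

By (4.2) and (4.3), a vector $l(x')+m(x'')+e(z)+c$ lies in $Z'\cap Z''$ if and only if $(x',x'',z)$ is in the domain of $\Phi$ and

$$
\kappa'\bigl((x',z),w'\bigr)+\kappa''\bigl((x'',z),w''\bigr)+\langle x'',\hat x'\rangle+\langle x',\hat x''\rangle=-c\circ e\bigl(\psi(w',w'')\bigr)
$$

for all $w^*=(\hat x^*,\hat z^*)\in D^*$. On $\operatorname{Ker}\psi$, the left hand side is $\Phi((x',x'',z),\cdot\,)$. The pairing between $C$ and $e(R)$ is perfect, so a solution $c$ exists if and only if $(x',x'',z)\in\operatorname{Rad}\Phi$. The solutions then form an affine space of dimension $k$. Hence $\dim(Z'\cap Z'')=\dim\operatorname{Rad}\Phi+k$, and (4.7) follows. ∎

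### 4.3. Proofs of Corollaries 4.5 and 4.6

*Proof of Corollary 4.5.* The restrictions follow from (2.3) and (4.7). For the converse, Theorem 3.5 allows us to choose $\kappa',\kappa''$ freely. Take them diagonal, with entries in $\mathbb R\cup\infty$, in the standard basis of $\mathbb C^I$ and a common basis of $R$. Then $\Phi$ splits into $r$ blocks of size one and $p$ blocks of size two.

A block of size one realizes any of the four unit vectors $(\pm1,0)$, $(0,\pm1)$ as its pair $(\operatorname{sign},\operatorname{null})$. Blocks of size two realize the following pairs.

| entries of $\kappa',\kappa''$ | $0,0$ | $\pm2,\pm2$ | $\pm1,\pm1$ | $\pm1,\infty$ | $\infty,\infty$ |
|---|---|---|---|---|---|
| $(\operatorname{sign},\operatorname{null})$ | $(0,0)$ | $(\pm2,0)$ | $(\pm1,1)$ | $(\pm1,-1)$ | $(0,-2)$ |

These are all sums of two unit vectors except $(0,1)+(0,1)$. A pair $(u,v)$ as in the statement is a sum of $2p+r$ unit vectors, of which $\max(v,0)\le p+r$ are equal to $(0,1)$. We can distribute them among the $p+r$ blocks so that no block receives $(0,1)$ twice. ∎

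*Proof of Corollary 4.6.* If the slopes are equal, the difference is constant by Theorem 4.2. Suppose that they are distinct, and let $Z_1\ne Z_2$ be the corresponding Lagrangians. By Theorem 4.2, (2.3) and (4.7), the difference of the signatures is congruent modulo $2$ to

$$
\dim(Z_1\cap Z'')-\dim(Z_2\cap Z'')+\text{const}.
$$

By Theorem 3.5, the Lagrangian $Z''$ can be made arbitrary.

Apply Lemma 2.2 with $A=Z_2$. Then $Z_1$ corresponds to a partial form $h_1$ with nonzero domain $D_1$, and a Lagrangian $Z''$ transversal to $Z_2$ corresponds to an everywhere defined form $h$. By Lemma 2.2(3),

$$
Z_1\cap Z''\cong\operatorname{Rad}(h|_{D_1}-h_1).
$$

This space has dimension $0$ for some $h$ and dimension $1$ for others. Hence the difference of the signatures is not constant. ∎

## 5. Applications

### 5.1. Infection by a string link

Let $E_1,\dots,E_g$ be disjoint disks in the interior of $D^2$. Embed $D^2\times[0,1]$ in $S^3$ so that a colored link $L$ avoids the handlebody

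$$
V'=\Bigl(D^2\smallsetminus\bigcup\operatorname{int}E_i\Bigr)\times[0,1].
$$

Let $\Theta$ be a $0$-framed string link with $g$ strands. The *infection* $L(\Theta)\subset S^3$ is obtained by replacing $V'$ with the exterior of $\Theta$, see [CFT]. Denote by $\hat\Theta$ the closure of $\Theta$, with a separate color on each component. For a nonvanishing character $\omega$ on $L$, put $\upsilon_i=\omega(\partial E_i)$, where $\partial E_i$ is oriented as a meridian of the $i$-th strand.

For the trivial string link, $\partial V'$ is the standard Heegaard surface, a connected sum of $g$ tori. This gives bouquet structures to $V'$ and to its complement, with $l_i'=m_i''=\partial E_i$. Tying the tubes $E_i\times[0,1]$ of the complement into $\Theta$ produces a bouquet $V''$ with $K''=\hat\Theta$ and $L''=\varnothing$. Its splice with $V'$ is $L(\Theta)$.

Here $\Lambda'=0$ and $\Lambda''$ is the linking matrix of $\Theta$, so Theorem 4.2 applies to every string link. We state the simplest case.

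**Corollary 5.1.** *If the linking numbers of $\Theta$ vanish, then*

$$
\begin{aligned}
\sigma_{L(\Theta)}(\omega)&=\sigma_L(\omega)+\sigma_{\hat\Theta}(\upsilon)+\operatorname{sign}\Phi,\\
\eta_{L(\Theta)}(\omega)&=\eta_L(\omega)+\eta_{\hat\Theta}(\upsilon)+\operatorname{null}\Phi .
\end{aligned}
$$

*Both corrections vanish if $\upsilon=(1,\dots,1)$. If all $\upsilon_i\ne1$, then $\Phi=\kappa'+\kappa''$ and $|\operatorname{sign}\Phi|+|\operatorname{null}\Phi|\le g-1$. If moreover $\eta_{\hat\Theta}(\upsilon)=0$, both values $\operatorname{sign}\Phi=\pm(g-1)$ occur for neutral extensions of $L$.*

*Proof.* We have $\xi'=1$, $\xi''=\upsilon$, $\lambda''_a=0$ and $b''=0$. Hence $\delta=\varepsilon=0$, and the formulas follow.

If $\upsilon=1$, then $\kappa''=0$ on $\mathbb C^g$ by Proposition 3.4(2). The form $\kappa'(x')+2\operatorname{Re}\langle x',x''\rangle$ on $D'\oplus\mathbb C^g$ has signature $0$ and a radical of dimension $\operatorname{codim}D'$, so $\operatorname{null}\Phi=0$.

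If all $\upsilon_i\ne1$, then $p=0$ and $r=g-1$. The last assertion follows from Proposition 3.4(1) and Theorem 3.5. ∎

For $g=1$ the corrections always vanish, and we recover Litherland's formula. For $g\ge2$ they cannot be omitted.

### 5.2. Limits of the signature

Let $K\cup L\subset S^3$, where $L\neq\varnothing$ and the components $K_1,\dots,K_g$ of $K$ have pairwise linking numbers zero. Let $\omega$ be a nonvanishing character on $L$ that is *admissible*, that is, $\omega([K_i])=1$ for all $i$. Complete the $0$-framed link $K$ to a bouquet $V'$ of type $(g,0)$. Its slope $\kappa$ at $(1,\omega)$ is a partial form on $\mathbb C^g$. Put

$$
b_i=-\sum_a\operatorname{lk}(K_i,L_a)\,\beta(\omega_a).
$$

**Corollary 5.2.** *For all $t\in(S^1\smallsetminus1)^g$ sufficiently close to $(1,\dots,1)$,*

$$
\Bigl|\sigma_{K\cup L}(t,\omega)-\sigma_L(\omega)-\operatorname{sign}\kappa+\sum_ib_i\operatorname{sg}(\operatorname{Im}t_i)\Bigr|\le\eta_L(\omega)+\operatorname{null}\kappa-\eta_{K\cup L}(t,\omega).
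$$

*In particular, the left hand side is zero if $\eta_L(\omega)=0$ and $\kappa$ is nondegenerate.*

*Proof.* Let $\tilde L$ be obtained from $K\cup L$ by replacing each $K_i$ with two $0$-framed parallel copies inside $V'$. Give these copies separate colors and the values $-t_i$ and $-1$. Denote by $\tilde\sigma(t)$ and $\tilde\eta(t)$ the signature and nullity of $\tilde L$.

At $t=1$, regard $\tilde L$ as a splice along $\partial V'$. Then $K''$ is an unlink, and $L''$ consists of two meridians of each of its components. So $L''$ is an unlink of $2g$ components, with signature $0$ and nullity $2g-1$. Each $m_i''$ is homotopic to a curve on an acyclic boundary torus, so $Z''=A''$ and $D''=0$. Moreover $\xi=1$, $b''=0$ and $\varepsilon=1$. Thus $\operatorname{sign}\Phi=\operatorname{sign}\kappa$ and $\operatorname{null}\Phi=\operatorname{null}\kappa-g$, and Theorem 4.2 gives

$$
\tilde\sigma(1)=\sigma_L(\omega)+\operatorname{sign}\kappa,\qquad\tilde\eta(1)=\eta_L(\omega)+\operatorname{null}\kappa+g .
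$$

If all $t_i\ne\pm1$, obtain $\tilde L$ instead by $g$ successive splices of type $(1,0)$. In the $i$-th one we have $\xi=(t_i,1)$, so $p=r=0$. The second summand has signature $0$ and nullity $1$. Also $b'=b_i$ and $b''=\beta(t_i)-\beta(-t_i)=\operatorname{sg}(\operatorname{Im}t_i)$. By (4.1),

$$
\tilde\sigma(t)=\sigma_{K\cup L}(t,\omega)+\sum_ib_i\operatorname{sg}(\operatorname{Im}t_i),\qquad\tilde\eta(t)=\eta_{K\cup L}(t,\omega)+g .
$$

For a link in $S^3$, there is a Hermitian matrix, continuous in the nonvanishing character, whose signature is that of the link and whose nullity differs from that of the link by a constant; see [CF] and [CNT, Propositions 3.4 and 3.5]. Under a small perturbation, only its zero eigenvalues can change sign. Hence $|\tilde\sigma(t)-\tilde\sigma(1)|\le\tilde\eta(1)-\tilde\eta(t)$ for $t$ near $1$, which is the stated inequality. The last assertion uses Proposition 3.4(1). ∎

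For $g=1$, and $K$ algebraically unlinked from every component of $L$, this is essentially an estimate of [CMP], where the same semicontinuity argument is used. For other linking numbers, the corresponding estimate of [CMP] has no term $\operatorname{sign}\kappa$, and it has $1$ in place of $\operatorname{null}\kappa$.
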